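\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Non-bulging Baker domains without approximation]
{Non-bulging Baker domains without approximation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benini, Potthink and Raissy proved that the Baker domain of $z+1+e^{-z}$, placed
on an attracting fiber of a skew product, bulges for slowly growing perturbations,
and does not bulge for a perturbation built by repeated Runge approximation. We
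give a short self-contained proof of their theorem. Harnack's inequality and the
maximum principle replace the construction: the single perturbation
$w\exp(\exp(z^2))$ prevents bulging over every non-constant base map.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic self-maps of $\C^2$ of the form
\[
F(z,w)=(f(z,w),g(w))
\]
are called skew products. When $0$ is an attracting fixed point of $g$, the line
$\{w=0\}$ is invariant and attracts the nearby fibers, and $F$ acts on it as the
entire function $f_0=f(\cdot,0)$. One would like to know whether the stable
regions of $f_0$ remain stable for $F$.

\begin{defn}[Bulging]
We say that a Fatou component $U$ of $f_0$ \emph{bulges} when $U\times\{0\}$ lies
in a Fatou component of $F$. As $U$ is connected, this just means that each point
of $U\times\{0\}$ is in the Fatou set of $F$.
\end{defn}

For polynomial skew products, components with bounded orbits always bulge, by work
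of Lilov \cite{Lilov} (see also \cite{Ji}). A transcendental $f_0$ may also have a
\emph{Baker domain}, a periodic component whose orbits tend to infinity. Benini,
Potthink and Raissy \cite{BPR} discovered that the answer then depends on the
perturbation. We reprove their theorem, in the following form. The order
$\rho_1(h)$ in the first variable is recalled in Section~\ref{sec:bulging}.

\begin{mainthm}
Let $B$ be the Baker domain of $f_0(z)=z+1+e^{-z}$. Let $g\colon\C\to\C$ and
$h\colon\C^2\to\C$ be entire, with $g(0)=0$ and $|g'(0)|<1$, and set
\[
F(z,w)=(f_0(z)+wh(z,w),\,g(w)).
\]
\begin{enumerate}
\item If $\rho_1(h)<1$, then $B$ bulges.
\item If $g'(0)=0$ and $\rho_1(h)<\infty$, then $B$ bulges.
\item If $g$ is non-constant and $h(z,w)=\exp(\exp(z^2))$, then $B$ does not bulge.
\end{enumerate}
\end{mainthm}

In \cite{BPR}, part (3) asserts the existence of some transcendental $h(z)$, which
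depends on $g$. The hypothesis that $g$ is non-constant also appears in
\cite[Theorem 4.1]{BPR}, and it is necessary: for $g\equiv0$ a neighbourhood of
$B\times\{0\}$ is mapped into $B\times\{0\}$, so $B$ bulges for every $h$.

Most of the work in \cite{BPR} goes into (3). There $h$ is the limit of an
inductive sequence of Runge approximations, arranged so that selected orbits
starting near the fiber return to a bounded set. Potthink and Raissy \cite{PR}
extended this construction to any unbounded orbit of any entire $f_0$. Potthink
\cite{Potthink} then showed that a whole component can be placed in the Julia set
of $F$, and gave examples of partially bulging Baker domains. That paper draws on
the approximation theorems of Runge, Arakelyan and Nersesjan.

Our proof of (3) constructs neither the function nor the orbits. Instead, we show
that normality at a single point of the fiber bounds $h$ along the orbit of that
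point, so that any $h$ violating the bound will do. The use of Harnack's
inequality to compare escaping orbits is well known in one variable, see
\cite[Section 6.2]{BR}, and a related growth estimate for automorphisms of $\C^2$
is in \cite[Section 2]{BSZ}. Here we apply it transversally to the fiber, and then
recover $h$ by the maximum principle. For (1) and (2) we keep the strategy of
\cite{BPR}, which is to play the linear escape of $z$ against the decay of $w$,
and we reduce it to one inductive inequality. No result of the papers above is
used in the proofs.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notion of normality and proves the one fact
needed about $B$. Parts (1) and (2) are proved in Section~\ref{sec:bulging}, and
part (3) in Section~\ref{sec:nonbulging}.

\subsection*{Notation}
The open disk with center $c$ and radius $r$ is $\D(c,r)$. We embed $\C^2$ in
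$\P^2$ by $(z,w)\mapsto[z:w:1]$. From now on $f$ denotes the map on the invariant
fiber, and $f^n$, $g^n$, $F^n$ denote iterates.

\section{Preliminaries: Normality and Baker domains}\label{sec:prelim}

\subsection{Normality}
As in \cite{BPR}, a point is in the Fatou set of $F$ if, on some neighbourhood of
it, every sequence of iterates has a subsequence converging locally uniformly to a
holomorphic map into $\P^2$. In particular, an open set on which $F^n\to[1:0:0]$
uniformly lies in the Fatou set. In the other direction, the Arzel\`a--Ascoli
theorem shows that the iterates are equicontinuous at each point of the Fatou set,
for the Fubini--Study distance on $\P^2$.

\subsection{Baker domains}
Until the end of Section~\ref{sec:bulging} it costs nothing to consider, as in
\cite[Theorem 3.6]{BPR}, the more general function
\[
f(z)=z+a+e^{-z},\qquad b:=\Re a>0 .
\]
Fatou's example \cite{Fatou} is the case $a=b=1$. On the right half plane
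\[
H:=\{z\in\C\mid |e^{-z}|<b/4\}
\]
we have $\Re f(z)\ge\Re z+3b/4$. So $f(H)\subset H$, and $\Re f^n\to+\infty$
uniformly on $H$. The Baker domain $B$ is the Fatou component of $f$ containing
$H$, and $f^n\to\infty$ on $B$ by the identity principle. The next fact is well
known, see \cite[Lemma 2.4]{BPR}. We include a proof, using the customary variable
$e^{-z}$.

\begin{lem}\label{lem:absorb}
For each $\zeta\in B$ there is $N\ge0$ with $f^N(\zeta)\in H$.
\end{lem}

\begin{proof}
The solutions of $e^{-z}=-a$ are fixed points of $f$, so an orbit tending to
infinity never meets them. Hence the functions $e^{-f^n}$ omit the two values $0$
and $-a$ on $B$, and they form a normal family by Montel's theorem. Every limit
function vanishes on $H$, hence on $B$. Thus $e^{-f^n(\zeta)}\to0$.
\end{proof}

\section{Bulging Baker domains}\label{sec:bulging}

Given an entire function $h$ on $\C^2$, fix any $s>0$ and put
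\[
M(t):=\max_{|z|\le t,\ |w|\le s}|h(z,w)|,\qquad
\rho_1(h):=\limsup_{t\to\infty}\frac{\log^+\log^+M(t)}{\log t}.
\]
Thus, if $\rho>\rho_1(h)$, then $M(t)\le e^{t^\rho}$ for all large $t$. The choice
of $s$ plays no role below.

\begin{thm}\label{thm:bulging}
Let $f(z)=z+a+e^{-z}$ with $\Re a>0$, and let $g$ be entire with $g(0)=0$ and
$|g'(0)|<1$. Assume that
\begin{enumerate}
\item $\rho_1(h)<1$, or
\item $g'(0)=0$ and $\rho_1(h)<\infty$.
\end{enumerate}
Then $B$ bulges for $F(z,w)=(f(z)+wh(z,w),g(w))$.
\end{thm}

We first treat bounded parts of the half plane.

\begin{lem}\label{lem:escape}
Under these assumptions, for each $R>0$ there is $\epsilon>0$ such that
$F^n\to[1:0:0]$ uniformly on $U:=(H\cap\D(0,R))\times\D(0,\epsilon)$.
\end{lem}

\begin{proof}
Take $0<\delta<\min\{1,s\}$ so small that, for $|w|\le\delta$, we have
$|g(w)|\le\alpha|w|$ with a constant $0<\alpha<1$ in case (1), and
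$|g(w)|\le|w|^{3/2}$ in case (2). Then $|g^n(w)|\le\mu_n|w|$ for $|w|\le\delta$,
where
\[
\mu_n:=\alpha^n\ \text{ in case (1)},\qquad
\mu_n:=\delta^{(3/2)^n-1}\ \text{ in case (2)}.
\]
For large $n$ we have $M(R+2|a|n)\le\exp\big((R+2|a|n)^\rho\big)$, with $\rho<1$
in case (1) and $\rho<\infty$ in case (2). In both cases, therefore,
\[
A:=\sup_{n\ge0}\,\mu_n\,M(R+2|a|n)<\infty .
\]
Choose $0<\epsilon\le\delta$ with $\epsilon A\le b/4$. For $(z_0,w_0)\in U$ and
$(z_n,w_n):=F^n(z_0,w_0)$, we claim that
\begin{equation}\label{eq:drift}
|z_n-z_0-na|\le nb/2\qquad\text{for all }n\ge0 .
\end{equation}
This is trivial for $n=0$. If it holds for $n$, then $\Re z_n\ge\Re z_0$, so
$z_n\in H$, and also $|z_n|\le R+2|a|n$. Since $|w_n|\le\mu_n\epsilon\le s$, we get
\[
|z_{n+1}-z_n-a|\le|e^{-z_n}|+|w_n|\,|h(z_n,w_n)|\le b/4+\epsilon A\le b/2,
\]
which gives \eqref{eq:drift} for $n+1$. Consequently $\Re z_n\to+\infty$ and
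$w_n\to0$, uniformly on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulging}]
Let $\zeta\in B$. Take $N$ from Lemma~\ref{lem:absorb}, and take $U$ from
Lemma~\ref{lem:escape} with $R>|f^N(\zeta)|$. Then $F^{-N}(U)$ is an open
neighbourhood of $(\zeta,0)$ on which $F^n\to[1:0:0]$ uniformly. So $(\zeta,0)$ is
in the Fatou set of $F$.
\end{proof}

\section{Non-bulging Baker domains}\label{sec:nonbulging}

We now return to $f(z)=z+1+e^{-z}$. Let $g$ be a non-constant entire function with
$g(0)=0$ and $|g'(0)|<1$, and for an entire function $h$ of one variable let
\[
F(z,w)=(f(z)+wh(z),\,g(w)).
\]
The point $2$ belongs to $H\subset B$. Its orbit $x_n:=f^n(2)$ is real and
increases by an amount between $1$ and $2$ at each step, so
\[
n+2\le x_n\le 2n+2 .
\]

\begin{thm}\label{thm:nonbulging}
If $h(z)=\exp(\exp(z^2))$, then $(2,0)$ is not in the Fatou set of $F$. In
particular, $B$ does not bulge.
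\end{thm}

This follows from a growth bound that is valid for every $h$.

\begin{lem}\label{lem:key}
If $(2,0)$ is in the Fatou set of $F$, then there are constants $C>0$ and $d\ge2$
such that $\log|h(x_n)|\le Cd^n$ for all $n\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:nonbulging}]
Here $\log|h(x_n)|=e^{x_n^2}\ge e^{n^2}$, which eventually exceeds $Cd^n$ for any
$C$ and $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $F^n(2,w)=(\phi_n(w),g^n(w))$. The functions $\phi_n$ are entire,
$\phi_n(0)=x_n$, and
\begin{equation}\label{eq:rec}
g^n(w)\,h(\phi_n(w))=\phi_{n+1}(w)-f(\phi_n(w)).
\end{equation}
Let $d\ge2$ be an integer larger than the order of vanishing of $g$ at $0$. Then
$|w|^d\le|g(w)|\le|w|$ near $0$. So for all small $r>0$,
\begin{equation}\label{eq:g}
|w|^{d^n}\le|g^n(w)|<1\qquad\text{for }|w|<3r,\ n\ge0 .
\end{equation}

The points $F^n(2,0)=(x_n,0)$ stay at a positive distance in $\P^2$ from the
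closed unit bidisk. By equicontinuity at $(2,0)$, we can decrease $r$ so that
$F^n(2,w)$ lies outside this bidisk for all $n\ge0$ and $|w|<3r$. As $|g^n(w)|<1$,
this means that
\begin{equation}\label{eq:large}
|\phi_n(w)|>1\qquad\text{for }|w|<3r,\ n\ge0 .
\end{equation}
Thus $\log|\phi_n|$ is a positive harmonic function on $\D(0,3r)$. For $|w|=r$,
Harnack's inequality gives $\log|\phi_n(w)|\le\frac{3r+r}{3r-r}\log|\phi_n(0)|$,
that is,
\[
|\phi_n(w)|\le x_n^2 .
\]
Inserting this and \eqref{eq:g} into \eqref{eq:rec}, we obtain, for $|w|=r$,
\[
r^{d^n}\,|h(\phi_n(w))|\le x_{n+1}^2+x_n^2+1+e^{x_n^2}\le 4e^{(2n+4)^2}.
\]
By the maximum principle for $h\circ\phi_n$, the same bound holds at $w=0$. Hence
\[
\log|h(x_n)|\le d^n\log(1/r)+(2n+4)^2+\log4\le Cd^n
\]
for a suitable constant $C$.
\end{proof}

Theorems~\ref{thm:bulging} and~\ref{thm:nonbulging} together prove the Main
Theorem. We close with two by-products of the argument.

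\begin{rem}
In part (1) of the Main Theorem, order $1$ cannot be allowed. Suppose that
$\lambda:=g'(0)\ne0$, and take $h(z)=e^{cz}$ with $c>\log(1/|\lambda|)$. If
$(2,0)$ were in the Fatou set, then \eqref{eq:large} and Cauchy's estimate for
$1/\phi_n$ would give $|\phi_n'(0)|\le x_n^2/(3r)$. Differentiating \eqref{eq:rec}
at $0$ and using $0<f'(x_n)<1$, we would get
\[
(|\lambda|e^{c})^n\le|\lambda^nh(x_n)|
=|\phi_{n+1}'(0)-f'(x_n)\phi_n'(0)|=O(n^2),
\]
which is false.
\end{rem}

\begin{rem}
The argument also gives \cite[Theorem 1.1]{PR} for attracting fibers. Let $f$ be
any entire function with an unbounded orbit $\zeta_n=f^n(\zeta)$, and define
$\phi_n$ with $\zeta$ in place of $2$. If $(\zeta,0)$ is in the Fatou set,
equicontinuity provides $r$ such that, on $\D(0,3r)$, we have $|\phi_n|>1$ when
$|\zeta_n|\ge2$, and $|\phi_n|<3$ otherwise. So $|\phi_n|\le t_n:=3+|\zeta_n|^2$
on $|w|=r$, and as above
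\[
|h(\zeta_n)|\le K_n\,r^{-d^n},\qquad K_n:=t_{n+1}+\max_{|z|\le t_n}|f(z)| .
\]
The numbers $K_n$ depend only on $f$ and $\zeta$. An entire function can take
prescribed values at distinct points tending to infinity
\cite[Theorem 15.13]{Rudin}. We can therefore choose $h$ with
$h(\zeta_n)=K_n\exp(e^{n^2})$ for infinitely many $n$, and for this $h$ the point
$(\zeta,0)$ is not in the Fatou set.
\end{rem}

\end{document}
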